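# Local Noise Guidance for Path Sampling at Linear Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trial trajectory can be held near a reference path by reusing the random numbers that generated it. Whether this yields an efficient sampler for a biased trajectory ensemble is a separate question, because the bias produces entropy wherever the two paths differ. We settle the question at weak bias for lattice dynamics that synchronize under common noise. Inserting or deleting one update at a time gives a relaxation time and a cost per move that are bounded independently of both system size and trajectory length, over a range of bias that depends on neither. An effectively independent biased trajectory then costs only a constant multiple of an unbiased one, and equilibration adds logarithmic factors. The result holds for Ising dynamics at every temperature above the critical one, in every dimension, and for certain Potts and chaotic lattice dynamics. At fixed system size, cost linear in trajectory length persists for every bias and temperature. We also bound the overlap of noise-guided Ising trajectories at all temperatures in terms of the static susceptibility.

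## I. Introduction

Ensembles of trajectories give access to reaction mechanisms, glassy fluctuations and other events that direct simulation seldom produces [1,2]. Path sampling explores such ensembles by a Markov chain whose states are entire histories. Its efficiency for long histories depends on proposing changes that preserve the rare features of the current path.

One approach perturbs the random numbers that drive a stochastic dynamics [3–5]. Gingrich and Geissler [6] showed that this noise guidance produces no Monte Carlo entropy in the unbiased ensemble. They found numerically that it keeps two Ising trajectories correlated indefinitely, provided each update pushes a spin in a prescribed direction, and they calculated the overlap for uncoupled spins. They did not bound the relaxation time of the sampler or analyze it in a biased ensemble. Localized changes of a path or its noise have also been used numerically for noninteracting spins [7] and in epidemic inference [8].

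Rigorous guarantees come mainly from statistics. Blocked and backward-sampling particle methods scale almost linearly with trajectory length [9,10], and Karjalainen *et al.* obtain the cost $O(t_{\rm obs}\ln t_{\rm obs})$ [10]. Their constants involve the ratio of upper and lower bounds on the transition density of the whole system, which grows exponentially with the number of lattice sites $N$. Block particle filters avoid this dependence, but they are approximate and their analysis requires weak interactions [11].

Here we prove that a local form of noise guidance samples weakly biased ensembles at a cost proportional to $Nt_{\rm obs}$. The only hypothesis on the dynamics is that it forgets its initial condition fast enough under common noise. It need not be reversible, monotone, discrete or weakly coupled. We know of no earlier guarantee for a path sampler that is uniform in both $N$ and $t_{\rm obs}$ and extends throughout the disordered phase of the Ising model.

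We begin by defining the ensembles and the moves. We then state the efficiency bounds and explain their origin, and finally apply them to Ising, Potts and chaotic dynamics. Complete derivations are in the appendices.

## II. Path Sampling in the Space of Noise Histories

### A. Noise Histories and Tilted Ensembles

Consider a periodic $d$-dimensional lattice with $N=L^d$ sites and an arbitrary fixed initial configuration. Each site is updated at the times of an independent Poisson clock of unit rate. An *update* $y=(i,t,\xi)$ consists of a site, a time and an independent random variable $\xi$. It replaces the state of site $i$ by a fixed function of $\xi$ and the states of $i$ and its $2d$ neighbors. This is random-site dynamics in continuous time.

The set $\Xi$ of all updates is the noise history, and it determines the trajectory $\sigma(t)$. Its unbiased law $P_0$ is a Poisson process. We write $dy$ for the intensity measure, whose total mass is $V=Nt_{\rm obs}$.

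We wish to sample the tilted ensemble

$$
P_s(d\Xi)\propto P_0(d\Xi)\,e^{-sK},\qquad K=\int_0^{t_{\rm obs}}dt\sum_i k_{i,t}(\sigma(t)), \tag{1}
$$

where $0\le k_{i,t}\le1$ depends only on site $i$ and its neighbors. After rescaling, this includes the time-integrated magnetization and energy. It also includes the activity. Weighting each spin flip by $e^{-s}$ is equivalent to rescaling time by $e^{-s}$ and using Eq. (1) with bias $e^s-1$, where $k$ is the probability that an update flips the spin [12].

### B. Sampling with Single-Update Moves

A noise perturbation that is reversible with respect to $P_0$ is accepted in the tilted ensemble with probability $\min[1,e^{-\omega}]$, where

$$
\omega=s(\tilde K-K). \tag{2}
$$

The move of Ref. [6] redraws a fixed fraction of all noises, so this entropy production is generically extensive. For identical uncoupled sites, for example, $\omega$ is a sum of $N$ independent terms, each with $\langle e^{-\omega_i}\rangle=1$. The acceptance rate is at most $\langle e^{-\omega_1/2}\rangle^N$, which decays exponentially unless $\omega_1$ vanishes identically.

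We therefore change one update at a time. Monte Carlo time $\theta$ is measured in *passes*.

1. At total rate $V$, propose inserting an update drawn from $dy/V$.
2. At unit rate for each existing update, propose deleting it.
3. Keep all other noises, and recompute the trajectory only where it departs from the reference.
4. Accept with probability $\min[1,e^{-\omega}]$.

These moves obey detailed balance with respect to $P_s$. Write $\nabla_yf=f(\Xi+y)-f(\Xi)$ and $a_y=\min[1,e^{-s\nabla_yK}]$. The relaxation time is

$$
\tau_{\rm rel}=\sup_f\frac{{\rm Var}_sf}{\int dy\,\mathcal E_y(f)},\qquad \mathcal E_y(f)=\big\langle a_y(\nabla_yf)^2\big\rangle_s. \tag{3}
$$

In the stationary chain, the autocorrelation of every square-integrable function of the trajectory is at most $e^{-\theta/\tau_{\rm rel}}$.

## III. Efficiency of Local Noise Guidance

### A. Weak Bias at Any System Size

Run the unbiased dynamics on $\mathbb Z^d$ from all initial configurations with the same noise. Let $\phi(t)$ be the probability that these copies do not all agree at a given site at time $t$.

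Our main result is the following. There are positive constants $c$ and $C$, depending only on $d$, such that if

$$
\ell^d\phi(\ell)\le c\quad\text{for some }\ell\ge C, \tag{4}
$$

then for every $L\ge C\ell$, every $t_{\rm obs}$, every initial configuration, every $K$ of the form (1), and every $|s|\le c\,\ell^{-2(d+1)}$,

$$
\boxed{\ \tau_{\rm rel}\le C\ell^{d+1},\qquad \langle|\omega|\rangle\le C|s|\,\ell^{d+1}.\ } \tag{5}
$$

Moreover, the stationary mean number of operations per pass is at most $V$ times a constant depending only on $\ell$ and $d$. One operation is an evaluation of the update rule, or of the integral of $k$ over a stretch on which the local state is constant.

An effectively independent sample thus costs $O(Nt_{\rm obs})$ operations. This order is optimal, since it is the cost of writing down a trajectory. The allowed bias does not shrink with $V$, so the sampled trajectories are generically exponentially rare in $V$ under the natural dynamics.

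A relaxation time alone does not give fast equilibration from a distant starting point. Appendix B supplies it. Start from an unbiased trajectory, switch on the bias in one small region at a time, and apply the moves near that region. Under the same conditions, and for $t_{\rm obs}\ge1$, this produces a trajectory within total variation distance $\eta\le 1/2$ of $P_s$ in

$$
O\!\left(V\,[\ln(V/\eta)]^{C}\right) \tag{6}
$$

operations, with a prefactor depending only on $\ell$ and $d$.

Equation (5) does not follow from the usual bounds for birth-and-death dynamics with pair interactions [13,14]. The weight $e^{-sK}$ couples arbitrarily many updates, and in unfavorable histories a single update changes $K$ by an amount that grows with $V$. Synchronization makes such histories rare under $P_0$, but they must also be shown to be rare under $P_s$.

Appendix A does this self-consistently. The tilted ensemble is a dynamics with modified clock rates [15]. If these rates are close to one, the damage caused by an update heals quickly. If damage heals quickly, the rates are close to one. We then decompose the variance in time order, so that only the past is ever conditioned on and the future remains typical.

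The derivation borrows the swapping of clusters between replicas [16,17], the use of couplings in martingale variance estimates [18], and the space-time analysis of update histories [19].

### B. Arbitrary Bias at Fixed System Size

Some restriction on $s$ is to be expected in Eq. (5), because tilted ensembles can undergo phase transitions as $N\to\infty$ [15]. No restriction is needed for uniformity in time alone.

Suppose that the configuration space is finite and that all unit-time transition probabilities are positive. Suppose also that, with positive probability, the updates in a unit time interval send every configuration to the same one. Then, for every $s$,

$$
\sup_{t_{\rm obs}}\tau_{\rm rel}<\infty, \tag{7}
$$

and the stationary mean cost per move is bounded in $t_{\rm obs}$. Both statements remain true when Eq. (1) is multiplied by any fixed positive weight on the final configuration. The constants now depend on $N$, $s$ and that weight. The derivation is in Appendix C.

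## IV. Efficacy in Model Systems

### A. Ising Dynamics

Consider the ferromagnetic Ising model with coupling $J$, field $h$ and inverse temperature $\beta$, under the push up/push down dynamics of Ref. [6]. A fair coin $\xi_{\rm dir}$ selects a direction. A spin pointing the other way flips if a uniform variable $\xi_{\rm acc}$ is smaller than $c_i=(1+e^{\beta\Delta E})^{-1}$, where $\Delta E$ is the energy change.

These updates preserve the sitewise order of configurations. Consequently $\phi(t)$ is half the difference between the mean magnetizations reached from the all-up and all-down states. Each copy follows heat-bath dynamics at half speed.

Martinelli and Olivieri proved that this difference decays exponentially whenever the Gibbs state is weakly mixing, meaning that the influence of boundary conditions decays exponentially with distance (Theorem 3.1 of Ref. [20]). This applies in every dimension for $h=0$ and $\beta<\beta_c$ (see Lemma 2.1 of Ref. [19]). In two dimensions it also applies for every $\beta$ when $h\ne0$ [21].

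Equations (5) and (6) therefore hold for the two-dimensional Ising model everywhere except on the half-line $h=0$, $\beta\ge\beta_c$. This includes the couplings $\beta J=0.3$ and $0.4$ simulated in Ref. [6]. Equation (7) holds on the half-line as well, since successful upward pushes at all sites erase any configuration.

The half-line is a real barrier to constant cost per move. Let $\chi={\rm Var}(\sum_i\sigma_i)/N$ be the equilibrium susceptibility. Appendix D shows that inserting one update into an infinitely long, unbiased equilibrium trajectory causes the mean damage

$$
\left\langle\int dt\sum_i\mathbf 1[\sigma_i(t)\ne\tilde\sigma_i(t)]\right\rangle=\frac\chi2. \tag{8}
$$

On the half-line $\chi$ diverges with $N$ [22], and so does the amount of trajectory that must be rewritten.

The same calculation controls the original scheme of Ref. [6]. There, at each discrete step, the site, direction and acceptance noises are redrawn with probabilities $\epsilon_{\rm site}$, $\epsilon_{\rm dir}$ and $\epsilon_{\rm acc}$. If both paths start from the same equilibrium configuration, the overlap $\sigma\cdot\tilde\sigma=N^{-1}\sum_i\sigma_i\tilde\sigma_i$ obeys

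$$
1-\langle\sigma\cdot\tilde\sigma\rangle\le\chi\,(2\epsilon_{\rm site}+\epsilon_{\rm dir}+\epsilon_{\rm acc}) \tag{9}
$$

at all times, temperatures and fields. For $\epsilon_{\rm site}=0$ and fixed $N$, the steady state attains this bound to first order in the $\epsilon$ parameters. At $J=h=0$, where $\chi=1$, this agrees with the formula of Ref. [6]. Equations (8) and (9) are relatives of the identity between damage and susceptibility that Coniglio *et al.* obtained by fixing a spin [23].

### B. Potts and Chaotic Dynamics

Ref. [6] suggested that guidance relies on a small number of local states. Condition (4) does not.

Suppose an update ignores the configuration with probability $p_0$, consults the site and its neighbors with probability $p_1$, and otherwise consults only the site itself. Trace backward the set of sites on which a given state depends. Each member is removed at rate $p_0$ and adds at most $2d$ members at rate $p_1$. Hence

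$$
\phi(t)\le e^{-(p_0-2dp_1)t}, \tag{10}
$$

and Eq. (4) holds whenever $p_0>2dp_1$.

For heat-bath dynamics of the ferromagnetic $q$-state Potts model, every color has probability at least $(q-1+e^{2d\beta J})^{-1}$. We may take $p_0$ to be $q$ times this number and $p_1=1-p_0$. Equations (5) and (6) then hold for $q>2d(e^{2d\beta J}-1)$, a range of temperatures that widens as $q$ grows.

Next let each site carry an angle, updated by

$$
x_i\to2x_i+\lambda\sum_{j\sim i}\sin(x_j-x_i)+\text{Gaussian noise}\pmod{2\pi}. \tag{11}
$$

For $0\le\lambda<1/(2d)$ and common additive noise, each update expands phase-space volume by at least $2-2d\lambda>1$, so the dynamics is chaotic. Let $g$ be the wrapped noise density and $\Lambda=\max|g'/g|$. The density of the new angle $x'$ is at least $e^{-2d\lambda\Lambda}g(x'-2x_i)$. The same transition law can therefore be generated with $p_1=1-e^{-2d\lambda\Lambda}$ and $p_0=2\pi(1-p_1)\min g$. At any nonzero noise strength, this choice of random numbers gives Eqs. (5) and (6) for sufficiently small $\lambda$.

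## V. Conclusion

Synchronization under common noise is enough to make path sampling efficient in weakly tilted ensembles, provided noise changes are accepted locally. The cost per effectively independent trajectory is then proportional to space-time volume. For the two-dimensional Ising model, this holds everywhere off the coexistence line and its critical endpoint, where the damage per move diverges.

The constants are conservative, and we have not determined how close the size-independent bound can be pushed to a dynamical phase transition. Hard endpoint constraints are not covered. Neither is the Weeks–Chandler–Andersen fluid of Ref. [6]. Equation (11) shows that continuous variables and chaos do not by themselves prevent efficient guidance, but a fluid also has slow conserved density modes, and its treatment remains open.

## Appendix A: Relaxation Time at Weak Bias

Replacing $k$ by $1-k$ reverses the sign of $s$, so we take $s\ge0$. Set

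$$
r=\lceil4e^2d\ell\rceil,\quad m=\ell(4r+2)^d,\quad b=9^{d+1},\quad\kappa=\frac1{16eb},\quad\delta_0=\frac{\kappa^{2b}}{16bm},\quad s_0=\frac{\delta_0}{4bm}.
$$

We prove Eq. (5) for $s\le s_0$. Note that $e^{\delta_0}\le2$ and $e^{sbm}\le2$.

### 1. Clean Cells

Divide the lattice into a grid of boxes with sides between $2r+1$ and $4r+2$. Given a starting time $u$, divide $(u,t_{\rm obs}]$ into layers of duration $\ell$, the last possibly shorter. A *cell* is a box times a layer, and has volume at most $m$. Distances between cells are measured in the maximum norm of their grid indices.

Let $U(z)$ consist of the cells within distance one of $z$ that lie in its own layer or the preceding one. Call $z$ *clean* if both of the following hold.

1. $U(z)$ contains no sequence of $r$ updates at successively neighboring sites and decreasing times.
2. Unless $z$ is in the first layer, every site within lattice distance $r$ of its box ends the preceding layer in a state that does not depend on the configuration at the start of that layer.

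Under condition 1, influence travels fewer than $r$ sites per layer. Cleanliness is therefore decided by the noise in $U(z)$. That noise also determines the trajectory in a clean cell, together with the time-$u$ states in $U(z)$ if $z$ is in the first layer.

The expected number of sequences in condition 1 starting at a given site is at most $(4d\ell)^r/r!\le e^{-r}$. Hence

$$
P_0(z\text{ unclean})\le(12r+6)^d\,[e^{-r}+\phi(\ell)]\le\kappa^{2b}/4. \tag{A1}
$$

The last inequality follows from Eq. (4) with suitable $c$ and $C$. We need two deterministic consequences of these definitions.

*Dependence.* Starting with all cells within distance one of $z$, repeatedly add all cells within distance one of any unclean cell already included. Call the result $\bar z$, and let $H(z)$ be the cells within distance one of $\bar z$.

The noise in $H(z)$ determines $H(z)$ itself, in the sense that any history agreeing there gives the same set. Together with the time-$u$ states in the first-layer cells of $H(z)$, it also determines the trajectory in $\bar z$. For clean cells this was shown above. For unclean cells it follows by executing their updates in time order, since all adjacent cells belong to $\bar z$.

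*Shielding.* For a set of cells $F$, let $A(F)$ be the cells within distance two of $F$. Let $G(F)$ be the event that all cells at distance exactly four from $F$ are clean. This event depends only on the noise outside $A(F)$.

On $G(F)$, change the noise in $A(F)$, or the time-$u$ states in its first-layer cells, in any way. The trajectory in the clean shell is unchanged, and hence so is the trajectory beyond it. The integrand of $K$ changes only within distance four of $F$, so

$$
|\tilde K-K|\le bm|F|,\qquad e^{s|\tilde K-K|}\le2^{|F|}. \tag{A2}
$$

### 2. Clock Rates in the Tilted Ensemble

Let $Z_u(\sigma)$ be the unbiased average of $e^{-sK}$, with $K$ restricted to $(u,t_{\rm obs}]$ and the dynamics started from $\sigma$. Given the past, the future noise under $P_s$ has the corresponding tilted law $P^{u,\sigma}$.

An update $y$ at time $u$ that takes $\sigma$ to $\sigma'$ multiplies the conditional expectation of $e^{-sK}$ by

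$$
\rho_y=Z_u(\sigma')/Z_u(\sigma).
$$

By the change-of-measure formula for point processes [24], updates arrive under $P_s$ with conditional intensity $\rho_y\,dy$. Let $\delta(s)$ be the supremum of $|\ln[Z_u(\sigma')/Z_u(\sigma)]|$ over all $u$ and all $\sigma,\sigma'$ that differ only at one site. Suppose for now that $\delta(s)\le\delta_0$.

Take independent futures $\Xi\sim P^{u,\sigma}$ and $\Xi'\sim P^{u,\sigma'}$, where $\sigma$ and $\sigma'$ agree away from site $i$. Given each replica, place Poisson points, called *pins*, in space-time with intensity $s(1-k_{j,t})$. The joint law of a replica and its pins is proportional to a product of Poisson processes of rates $1$ and $s$, weighted by

$$
\prod_{\text{pins }(j,t)}(1-k_{j,t}). \tag{A3}
$$

Indeed, averaging this product over the rate-$s$ process gives $e^{-sK}$.

Call a cell *flagged* if it is unclean or contains a pin in either replica. Call two cells *linked* if their distance is at most four. Let $z_0$ be the first-layer cell containing $i$. Let $\mathcal F$ consist of $z_0$ and all flagged cells connected to it by links through flagged cells. By construction, $G(\mathcal F)$ holds in both replicas.

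Each replica can be generated by thinning: take unit Poisson points $(y,v)$ with $v\ge0$, and keep those with $v\le\rho_y$. It differs from the unbiased history $\{v\le1\}$ only at points with $|\ln v|\le\delta_0$, which have rate at most $3\delta_0$. Its pins are a subset of an independent Poisson process of rate $s\le\delta_0$.

Flagging of $z$ is thus contained in an event determined by these underlying Poisson processes in $U(z)$. That event has probability at most

$$
2\left(\kappa^{2b}/4+4bm\delta_0\right)=\kappa^{2b}.
$$

These events are independent for cells at mutual distances greater than two. Any $n-1$ cells contain at least $(n-1)/b$ such cells. For each fixed set $F$, therefore,

$$
\Pr(\mathcal F=F)\le\kappa^{2(|F|-1)}. \tag{A4}
$$

A graph of maximum degree at most $b$ has at most $(eb)^{n-1}$ connected sets of size $n$ containing a given vertex [25]. It follows that

$$
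\sum_F\kappa^{|F|-1}<2,\qquad\langle|\mathcal F|\rangle<2. \tag{A5}
$$

We can now remove the assumption on $\delta$. Jensen's inequality and Eq. (A2) give

$$
\frac{Z_u(\sigma')}{Z_u(\sigma)}=\left\langle e^{-s[K(\sigma',\Xi)-K(\sigma,\Xi)]}\right\rangle_{P^{u,\sigma}}\ge e^{-2bms}.
$$

Exchanging $\sigma$ and $\sigma'$ shows that, for $s\le s_0$, the assumption $\delta(s)\le\delta_0$ implies $\delta(s)\le2bms\le\delta_0/2$. At fixed $V$, the function $\delta(s)$ is Lipschitz with constant $V$, and $\delta(0)=0$. It therefore cannot reach $\delta_0$ on $[0,s_0]$. Equations (A4) and (A5) hold throughout that interval, and $\rho_y\le2$.

### 3. Coupling Two Futures

To each pin assign the set $H(z)$ of its cell, computed in its own replica. Add the set $\{z_0\}$ to this family. Let $W$ be the union of all members connected to $\{z_0\}$ through overlaps.

Each $H(z)$ lies within distance two of a linked set of flagged cells that contains $z$. If two such sets overlap, their flagged cells are linked. Thus $W\subset A(\mathcal F)$.

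Now exchange the noise and pins of the two replicas outside $W$. Every set assigned to a pin lies entirely inside or entirely outside $W$. By the dependence property, all these sets are unchanged, so $W$ is unchanged and the exchange is an involution. Every factor in Eq. (A3) is also unchanged. In particular, a pin outside $W$ has $z_0\notin H(z)$ and cannot distinguish $\sigma$ from $\sigma'$.

For each fixed value of $W$, the exchange preserves the underlying product of Poisson laws. It therefore preserves the joint law of the replicas. The history

$$
\Xi^*=(\Xi'\text{ on }W,\ \Xi\text{ elsewhere})
$$

consequently has law $P^{u,\sigma'}$ and agrees with $\Xi$ outside $A(\mathcal F)$.

### 4. Variance Decomposition

It suffices to consider bounded $f$, since truncation does not increase $\mathcal E_y(f)$. Let $\Delta_y$ be the jump in the conditional expectation of $f$, given the past, when update $y$ arrives. The martingale isometry for point processes [24] gives

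$$
{\rm Var}_sf=\int dy\,\langle\rho_y\Delta_y^2\rangle_s. \tag{A6}
$$

Fix $y$ and the past, start the layers at the time $u$ of $y$, and suppress the past in the argument of $f$. The coupling gives $\Delta_y=\langle f(\Xi^*+y)-f(\Xi)\rangle$. Two applications of the Cauchy–Schwarz inequality, with Eqs. (A4) and (A5), yield

$$
\Delta_y^2\le2\sum_F\kappa^{|F|-1}X_F,\qquad X_F=\left\langle\mathbf 1[\mathcal F=F]\,[f(\Xi^*+y)-f(\Xi)]^2\right\rangle. \tag{A7}
$$

Fix $F$ of size $n$, and write $A=A(F)$ and $G=G(F)$. Let $\bar f$ be the average of $f(\Xi)$ over fresh unbiased noise in $A$, with the noise outside $A$ held fixed. On $\{\mathcal F=F\}$, the histories $\Xi$ and $\Xi^*$ both satisfy $G$ and have the same $\bar f$. Writing $E$ and $E'$ for averages under $P^{u,\sigma}$ and $P^{u,\sigma'}$,

$$
X_F\le2E'\big[\mathbf 1_G(f(\Xi+y)-\bar f)^2\big]+2E\big[\mathbf 1_G(f-\bar f)^2\big].
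$$

The density of $P^{u,\sigma'}$ relative to $P^{u,\sigma}$ is $e^{-s\nabla_yK}/\rho_y$, which is at most $2^n/\rho_y$ on $G$. Using $\rho_y\le2$,

$$
\rho_yX_F\le8\cdot2^n\,E\Big[\mathbf 1_G\big\{(\nabla_yf)^2+(f-\bar f)^2\big\}\Big]. \tag{A8}
$$

For a Poisson process on $A$, the Poincaré inequality states that ${\rm Var}\,f\le\int_Ady'\langle(\nabla_{y'}f)^2\rangle$ [26]. Given exterior noise satisfying $G$, the tilted law on $A$ has a density relative to this process whose maximum and minimum differ by a factor of at most $2^n$, by Eq. (A2). Hence

$$
E\big[\mathbf 1_G(f-\bar f)^2\big]\le2^n\int_Ady'\,E\big[\mathbf 1_G(\nabla_{y'}f)^2\big].
$$

On $G$, the acceptance probabilities of $y$ and of every $y'\in A$ are at least $2^{-n}$. Averaging over the past now gives

$$
\langle\rho_yX_F\rangle_s\le8^{n+1}\left[\mathcal E_y(f)+\int_{A(F)}dy'\,\mathcal E_{y'}(f)\right]. \tag{A9}
$$

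All of $A(F)$ lies within distance $4n-2$ of $z_0$. For a given $y'$, the updates $y$ for which this region can contain $y'$ have measure at most $bmn^{d+1}$. Combining Eqs. (A6), (A7) and (A9) with the count of connected sets,

$$
\tau_{\rm rel}\le256\sum_{n\ge1}2^{-n}\left(1+bmn^{d+1}\right)\le C\ell^{d+1}.
$$

### 5. Cost of a Move

Insertions of $y$ are proposed at rate $dy$, with a future of law $P^{u,\sigma}$. In the stationary chain, deletions of $y$ are proposed at rate $\rho_y\,dy\le2\,dy$ given the past, with a future of law $P^{u,\sigma'}$. In either case $G(\mathcal F)$ holds. Equations (A2) and (A5) then give $\langle|\omega|\rangle\le2bms$, which completes Eq. (5).

Store updates and states by site and unit time interval. Following the damage forward takes a number of operations polynomial in the volume and the number of updates within distance four of $\mathcal F$. In any fixed region, the number of updates is dominated by a Poisson variable with mean twice its volume. Equation (A4) and the Cauchy–Schwarz inequality therefore bound the mean work per move by a constant. A pass contains at most $3V$ proposals on average.

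## Appendix B: Equilibration from an Unbiased Trajectory

Constants $c'$ and $C_1,C_2,\dots$ in this appendix depend only on $\ell$ and $d$. Use the cells of Appendix A with $u=0$; there are at most $V$ of them. Let $P^{(j)}$ be the ensemble with $k$ set to zero outside the first $j$ cells. Appendix A applies to each $P^{(j)}$. The density $g=dP^{(j-1)}/dP^{(j)}$ lies in $[1/2,2]$ and depends on the trajectory within distance one of cell $j$.

At stage $j$, run the sampler for $P^{(j)}$ for $\theta$ passes, allowing proposals only within distance $R$ of cell $j$. Let $Q_R$ be the resulting transition operator, and $Q$ its unrestricted counterpart. Both are reversible with respect to $P^{(j)}$. If the stage starts from $P^{(j-1)}$, it ends with density $Q_Rg$. In the norms of $P^{(j)}$,

$$
\|Q_Rg-1\|_1\le\|Q_Rg-Qg\|_1+e^{-\theta/\tau_{\rm rel}}. \tag{B1}
$$

To bound the first term, start both chains from the same sample of $P^{(j)}$. Use common insertion proposals, common deletion clocks for shared updates, and common acceptance variables. Each chain is stationary.

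Set $B=\lceil C_1\ln(V/\eta)\rceil$. Call a history *regular* if every cell contains at most $B$ updates and every linked cluster of unclean cells has at most $B$ cells. The domination leading to Eq. (A4) shows that a history is irregular with probability at most $C_2Ve^{-2c'B}$.

The stationary flux into the irregular histories equals the flux out. It is therefore at most $\langle(V+|\Xi|)\mathbf 1_{\rm irregular}\rangle$. By the Cauchy–Schwarz inequality, both chains stay regular throughout the stage except with probability at most $C_3(1+\theta)V^2e^{-c'B}$.

In a regular history, the dependence and shielding properties show that the value of $\omega$ for a proposal is determined by the noise within distance $C_4B$ of it. The value of $g$ is likewise determined within distance $C_4B$ of cell $j$. A cell inside the window can thus first acquire a disagreement only at a proposal made while another disagreement lies within distance $C_4B$.

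Tracing backward, the two final values of $g$ can differ only if there is a time-ordered sequence of $n=\lfloor R/(C_4B)\rfloor$ proposals. This sequence ends within distance $C_4B$ of cell $j$ and has steps of at most $C_4B$. While the chains are regular, proposals arrive in each cell at rate at most $m+2B$. The expected number of such sequences is therefore at most

$$
\frac{(C_5B^{d+2}\theta)^n}{n!}. \tag{B2}
$$

Choose $\theta=C\ell^{d+1}B$ and $R=C_6B^{d+4}$, with $C_6$ large enough that Eq. (B2) is at most $e^{-B}$. Equation (B1) is then at most $C_7BV^2e^{-c'B}+3e^{-B}$. Total variation errors add over the stages, so for large $C_1$ the total is less than $\eta/2$.

A stage started from $P^{(j-1)}$ has density at most two relative to a stationary run. It therefore stays regular with the same high probability, and its number of proposals is then dominated by a Poisson variable with mean polynomial in $B$. Each proposal costs polynomially many operations in $B$. Stopping the algorithm at a sufficiently large budget of the form (6) adds an error of at most $\eta/2$, after increasing $C_1$ if necessary.

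## Appendix C: Relaxation Time at Arbitrary Bias

We adapt the bisection method used for kinetically constrained models [27]. Allow a terminal weight whose logarithm has range at most $g_0$, where $g_0\ge|s|N$. Let $\gamma(T)$ be the supremum of $\tau_{\rm rel}$ over durations at most $T$, initial states, functions $k$, and such weights. Comparison with the Poisson Poincaré inequality gives $\gamma(T)\le e^{2(|s|NT+g_0)}<\infty$.

Call a unit interval a *reset* if its updates send all configurations to the same one. Let $p_{\min}$ be the smallest unit-time transition probability, and include the terminal weight in $Z_t$. Conditioning on the state at time $t+1$ gives

$$
\frac{\min Z_t}{\max Z_t}\ge e^{-|s|N}p_{\min}\qquad(t\le T-1).
$$

Given any past, the noise in $(t-1,t]$ therefore has density at least $e^{-2|s|N}p_{\min}$ relative to $P_0$. Two copies with different pasts can receive the same reset in this interval with probability at least

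$$
\alpha=e^{-2|s|N}p_{\min}P_0(\text{reset})>0.
$$

After a common reset they can be given identical noise.

Choose integers $a$ and $n$ with $a+n\le T-1$. Let $\mathcal A$ be the noise before time $a$. Let $\mathcal B$ record the last reset $(j-1,j]$ in $(a,a+n]$, with $j$ an integer, together with all noise after $j-1$. If there is no such reset, let $\mathcal B$ be the whole history.

A common reset in $(a,a+n]$ makes $\mathcal B$ agree in the two copies. The conditional law of $\mathcal B$ given $\mathcal A$ is thus within total variation distance $(1-\alpha)^n$ of its marginal. The standard inequality between uniform mixing and maximal correlation [28] bounds their maximal correlation by $\varrho=2(1-\alpha)^{n/2}$.

On centered functions, the sum of the two conditional-expectation projections has norm at most $1+\varrho$. For $\varrho<1$ this gives

$$
{\rm Var}\,f\le\frac{\langle{\rm Var}(f|\mathcal A)\rangle+\langle{\rm Var}(f|\mathcal B)\rangle}{1-\varrho}. \tag{C1}
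$$

Given $\mathcal A$, the remaining noise is an ensemble of duration $T-a$. Given $\mathcal B$, it is either fixed or an ensemble of duration $j-1\le a+n$. In the latter case the reset interval supplies a terminal weight whose logarithm has range at most $|s|N$. In both subproblems the acceptance probabilities equal those of the full chain.

For large $T$, take $n=\lfloor\sqrt T/2\rfloor$. Average Eq. (C1) over $n$ disjoint choices of $(a,a+n]$ inside $[T/3,2T/3]$. Each $\mathcal E_y$ is counted twice for at most one choice, so every ensemble of duration $T$ obeys

$$
\tau_{\rm rel}\le\frac{1+1/n}{1-2(1-\alpha)^{n/2}}\,\gamma(2T/3).
$$

The product of these prefactors over geometrically growing durations converges, which proves Eq. (7). The damage from a move ends at the next reset, whose waiting time has a geometric tail. The clock rates are bounded as well, so the mean cost per move is bounded in $T$.

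## Appendix D: Ising Damage and Steady State Overlap

Let $M=\sum_i\sigma_i$, and let $\sigma^i$ denote $\sigma$ with spin $i$ flipped. Let $D_i(\tau)$ be the mean number of disagreeing sites after $\tau$ discrete steps of common noise, starting from $\sigma$ and $\sigma^i$. Because order is preserved, the mean magnetizations of these copies differ by $2D_i(\tau)$, with the sign of their initial difference.

An update at $i$ flips the spin with probability $c_i/2$. By reversibility, the equilibrium autocovariance $\Gamma(\tau)$ of $M$ satisfies

$$
\Gamma(\tau)-\Gamma(\tau+1)=\frac1{2N}\sum_i\left\langle\frac{c_i}2\cdot2\cdot2D_i(\tau)\right\rangle=\frac1N\sum_i\langle c_iD_i(\tau)\rangle\equiv g_\tau.
$$

Hence $\sum_{\tau\ge0}g_\tau={\rm Var}\,M=N\chi$. In continuous time the same calculation gives $\sum_i\int_0^\infty dt\,\langle c_iD_i(t)\rangle=N\chi$. An inserted update flips its spin with probability $c_i/2$, which proves Eq. (8).

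Now redraw one noise in a discrete equilibrium trajectory, and consider the mean damage $\tau$ steps later.

- *Direction.* The new direction differs with probability $1/2$. Exactly one of the two pushes then opposes the spin, and it succeeds with probability $c_i$. The damage is $g_\tau/2$.
- *Acceptance.* The push opposes the spin with probability $1/2$, and the two outcomes then differ with probability $2c_i(1-c_i)$. Given the other spins, let $p$ be the probability that spin $i$ is up. Then $c_i(1-c_i)=p(1-p)$, while the conditional mean of $c_i$ is $2p(1-p)$. Since $D_i$ does not depend on $\sigma_i$, the damage is again $g_\tau/2$.
- *Site.* Compare each version with a trajectory that skips the step. Each comparison gives $g_\tau/2$, so the damage is at most $g_\tau$.

Pass from the reference noise history to the trial history one variable at a time. Every intermediate history generates an equilibrium trajectory. By the triangle inequality, the mean number of disagreeing sites at any time is at most

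$$
\left(\epsilon_{\rm site}+\tfrac12\epsilon_{\rm dir}+\tfrac12\epsilon_{\rm acc}\right)\sum_\tau g_\tau.
$$

Multiplying by $2/N$ gives Eq. (9).

Finally, the transition matrix $\mathsf T$ of the pair of configurations is polynomial in the $\epsilon$ parameters. Its value $\mathsf T_0$ at $\epsilon=0$ is aperiodic and has a unique stationary law $\pi_0$, with both copies equal and in equilibrium. The stationary law of $\mathsf T$ is therefore

$$
\pi_0+\sum_{\tau\ge0}\pi_0(\mathsf T-\mathsf T_0)\mathsf T_0^\tau+O(\epsilon^2).
$$

For $\epsilon_{\rm site}=0$, the first-order contributions to the damage are exactly the first two cases above. The steady state thus satisfies $1-\langle\sigma\cdot\tilde\sigma\rangle=\chi(\epsilon_{\rm dir}+\epsilon_{\rm acc})+O(\epsilon^2)$.
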